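# Critical dimensions four and eight for Delaunay complexes of manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oudot constructed hypersurfaces of ℝ⁴ with dense samples whose restricted Delaunay complexes have the wrong homotopy type. We show that this happens on every closed connected smooth hypersurface of dimension d ≥ 3 other than a round sphere, with Betti numbers of the largest possible order. We then determine how often it happens. For a Poisson sample of intensity n, the complex is homeomorphic to the manifold with probability $\exp(-\Theta(n^{1-4/d}))$, and homotopy equivalent to it with probability $\exp(-\Theta(n^{1-8/d}))$. The same results hold for intrinsic Delaunay complexes in non-constant curvature.

## 1. Introduction

Throughout, $M$ is a closed connected $C^\infty$ manifold of dimension $d\ge3$, with one of two distances:

- **(E)** $M\subset\mathbb R^N$, and dist is the Euclidean distance.
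- **(R)** $M$ is Riemannian, and dist is the geodesic distance.

For a finite set $P\subset M$ of *sites*, let $\sigma(x)=\sigma_P(x)$ be the set of sites nearest to $x$. The *Delaunay complex* $K(P)$ consists of all subsets of the sets $\sigma(x)$, $x\in M$. In case (E) this is the restricted Delaunay triangulation. An *$s$-net* is an $s$-dense, $s$-separated set. We write $\beta_j$ for Betti numbers over $\mathbb Z/2$, and $\beta$ for their sum.

### Previous results

For surfaces in $\mathbb R^3$, every sufficiently dense generic sample gives a triangulation [1]. The sampling constant was recently improved by Shewchuk [11] and Khoury [8].

Building on Cheng, Dey and Ramos [7], Oudot [10] showed that for hypersurfaces of $\mathbb R^4$ the complex need not be homeomorphic, or even homotopy equivalent, to $M$; see also [6]. He also showed that it need not contain the witness complex. His hypersurface is deformed to fit the sample and changes with the density.

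Boissonnat, Dyer, Ghosh and Martynchuk [5] constructed, for each $d\ge3$, one Riemannian manifold with arbitrarily fine nets whose Delaunay complexes are not triangulations, even after small perturbations. They expected the phenomenon to be widespread. Their theorem does not address homotopy type.

Positive results in higher dimensions weight the sites [6, 7] or move them [4]. To my knowledge, it was not known whether an unmodified random sample gives the right topology.

### New results

For $x,p\in T_zM$ put
$$\Lambda_z(x,p)=-\tfrac12\langle \mathrm{II}(x,x),\mathrm{II}(p,p)\rangle\ \text{ in (E)},\qquad \Lambda_z(x,p)=-\tfrac13\langle R(x,p)p,x\rangle\ \text{ in (R)},$$
where II is the second fundamental form and $R$ the curvature tensor. Call $M$ *anisotropic* if, for some $z$ and some unit vector $e\in T_zM$, the function $\Lambda_z(e,\cdot)$ is not constant on the unit sphere of $e^\perp$.

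**Proposition 1.** *In case (R), $M$ is anisotropic unless it has constant sectional curvature. In case (E) with $N<2d$, and in particular for hypersurfaces, $M$ is anisotropic unless it is a round sphere.*

**Theorem A (worst case).** *Let $M$ be anisotropic. There is $c>0$ such that, for every small $s$, there are $s'\in(s,2s)$ and an $s'$-net $L$ with*
$$\beta_d(K(L))\ge c\,s^{-d}.$$
*This persists under small perturbations of $L$. Moreover, for every sufficiently dense set of witnesses in $M$, the witness complex of $L$ is not contained in $K(L)$.*

The order $s^{-d}$ is optimal, since $K(L)$ has $O(s^{-d})$ simplices. On round spheres and in constant curvature, small Voronoi cells are geodesically convex polytopes, so the nerve theorem applies. We obtain a classification.

**Corollary.** *In case (R), $K(L)\simeq M$ for all sufficiently fine nets $L$ if and only if $M$ has constant curvature. In case (E) with $N<2d$, this holds if and only if $M$ is a round sphere.*

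**Theorem B (random samples).** *Let $M$ be anisotropic, and let $K_n$ be the Delaunay complex of a Poisson process of intensity $n\cdot\mathrm{vol}$. There are $c,C>0$ such that, for large $n$,*
$$e^{-Cn^{1-4/d}}\le \Pr(K_n\text{ is homeomorphic to }M)\le e^{-cn^{1-4/d}},$$
$$e^{-Cn^{1-8/d}}\le \Pr(K_n\text{ is homotopy equivalent to }M)\le e^{-cn^{1-8/d}}.$$
*The lower bounds hold without anisotropy. If $d\ge9$, then $\beta_d(K_n)\ge cn^{1-8/d}$ with probability tending to 1, and $\beta(K_n)/n^{1-8/d}$ is bounded in probability.*

Thus the two probabilities behave as follows.

| $d$ | homeomorphic | homotopy equivalent |
|---|---|---|
| 3 | $1-\Theta(n^{-1/3})$ | $1-\Theta(n^{-5/3})$ |
| 4 | bounded away from 0 and 1 | $1-\Theta(n^{-1})$ |
| 5, 6, 7 | tends to 0 | tends to 1 |
| 8 | tends to 0 | bounded away from 0 and 1 |
| ≥ 9 | tends to 0 | tends to 0 |

The role of sites lying near a common $(d-2)$-sphere, and the idea of bounding the volume of such forbidden positions, come from [4, 5, 7, 10]. Nearly degenerate Poisson configurations were counted, for a different purpose, in [3]. The main new point is that inserting one arbitrary site into a nondegenerate sample never changes the homotopy type. Changing it takes two degeneracies close together.

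## 2. Preliminaries

Constants $c,C$ and implied constants depend only on $M$. Balls $B(x,r)\subset M$ are closed. We will fix a large constant $A$, and then a small $r_0$. In Sections 2 and 3, $C$ does not depend on $A$.

**Charts.** Fix an orthonormal frame at $z$. Let $\psi_z$ be the local inverse of orthogonal projection to $T_zM$ in case (E), and $\exp_z$ in case (R). For $r\le r_0$, the *chart* $U=(z,r)$ identifies $\{|x|\le10\}\subset\mathbb R^d$ with a subset of $M$ through $x\mapsto\psi_z(rx)$. We have $B(z,10r)\subset U\subset B(z,10.1r)$.

Put $f_p=r^{-2}\operatorname{dist}(\cdot,p)^2$. In coordinates,
$$f_p(x)=|x-p|^2+r^2\big(G_z(x)+G_z(p)+\Lambda_z(x,p)\big)+O(r^3),\tag{1}$$
uniformly in $C^2$. In case (E), $G_z(x)=\frac14|\mathrm{II}(x,x)|^2$, and (1) holds because $M$ is locally the graph of $\frac12\mathrm{II}(x,x)+O(|x|^3)$. In case (R), $G_z=0$, and (1) is the standard expansion in normal coordinates.

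For a real vector $\lambda$ indexed by points, write $f_\lambda=\sum\lambda_pf_p$, $\bar\lambda=\sum\lambda_pp$ and $\|\lambda\|=\max|\lambda_p|$. All such vectors will have at most $2d+2$ nonzero entries.

**Genericity.** Call $P$ *generic* if no $d+2$ sites lie on a metric sphere of radius at most $r_0$ centred in $M$. Tuples on such spheres depend smoothly on $d+1+(d+2)(d-1)=d(d+2)-1$ parameters. So generic configurations form an open set of full measure.

**Scale functions.** A *scale function* is a $\frac1{100}$-Lipschitz function $\ell:M\to(0,r_0/4]$, together with a choice, for each $x$, of a chart $U_x=(z,r)$ satisfying
$$\operatorname{dist}(x,z)\le r,\qquad 2\ell(x)\le r<4\ell(x).$$
Thus $U_x\supset B(x,18\ell(x))$. Call $P$ *$\ell$-dense* if every ball $B(x,\ell(x))$ contains a site. If $P$ is also generic, then $\dim K(P)\le d$.

**Barycentres.** Let $y$ be a probability vector supported in some $B(x,\ell(x))$. Every minimizer of $\sum y_p\operatorname{dist}(\cdot,p)^2$ on $M$ lies in $B(x,2\ell(x))$. By (1), this function is strictly convex in $U_x$. It therefore has a unique minimizer $\pi(y)$, which depends continuously on $y$. In any chart containing $\pi(y)$ and the support of $y$,
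$$\pi(y)=\bar y+O(r^2).\tag2$$
For $\ell$-dense $P$ this defines $\pi:|K(P)|\to M$. If $y$ is supported on $\sigma(x)$, then
$$\{x\}\cup\sigma(x)\subset B\big(\pi(y),4\ell(\pi(y))\big).\tag3$$

Enlarge the Voronoi cells slightly to open sets with the same nerve. A subordinate partition of unity gives a map $g:M\to|K(P)|$, and $\pi g$ moves points by $O(r_0)$. Hence $\pi g$ is homotopic to the identity, and
$$\pi\text{ is surjective on }H_d(\,\cdot\,;\mathbb Z/2),\text{ and therefore onto }M.\tag4$$

**Proof of Proposition 1.** Suppose $M$ is not anisotropic. For orthonormal $e,b$, the value $\Lambda_z(e,b)$ depends only on $e$, and by symmetry only on $b$. Any two vectors have a common orthogonal unit vector, so this value depends only on $z$. In case (R), Schur's lemma gives constant curvature.

In case (E), there is $\kappa$ such that $\langle\mathrm{II}(x,x),\mathrm{II}(y,y)\rangle-\kappa|x|^2|y|^2$ vanishes on the irreducible indefinite quadric $\langle x,y\rangle=0$. It therefore equals $\langle x,y\rangle\langle Sx,y\rangle$ with $S$ symmetric. Extending II linearly to symmetric matrices, we get
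$$\langle \mathrm{II}(X),\mathrm{II}(Y)\rangle=\kappa\operatorname{tr}X\operatorname{tr}Y+\operatorname{tr}(SXY).$$
Diagonalize $S$, with eigenvalues $s_1\ge\dots\ge s_d$. Taking $X=Y=E_{11}+E_{22}-2E_{dd}$ gives $s_1+s_2+4s_d\ge0$.

If $s_1>0$, it follows that $s_1+s_j>0$ for all $j$. Then II maps $E_{11}-E_{22}$ and the matrices $E_{1j}+E_{j1}$, $j\ge2$, to $d$ nonzero orthogonal normal vectors. This contradicts $N<2d$. So $s_1\le0$, which forces $S=0$. Thus II vanishes on traceless matrices, $M$ is totally umbilic, and $M$ is a round sphere. ∎

## 3. A deterministic criterion

In a chart, write $\hat p=(1,p,|p|^2)\in\mathbb R^{d+2}$. A site $a\in U$ is a *pivot of $P$ in $U=(z,r)$* if $\hat a$ lies within $Ar^2$ of the linear span of the lifts of at most $d$ other sites in $U$. A pivot of a subset of $P$ is a pivot of $P$. If there is no pivot in $U$, then
$$\Big|\sum\lambda_p\hat p\Big|\ge Ar^2\|\lambda\|\quad\text{whenever $\lambda$ is supported on at most $d+1$ sites in }U.\tag5$$

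Fix a scale function. A *pivot* now means a pivot in some $U_x$. Call $a,a'$ *near* if $\operatorname{dist}(a,a')\le5\max(\ell(a),\ell(a'))$. Any two points of a ball $B(x,\ell(x))$ are near. A *$k$-chain* is a sequence of distinct, pairwise near sites $a_1,\dots,a_k$ such that each $a_i$ is a pivot of $P\setminus\{a_1,\dots,a_{i-1}\}$.

**Theorem 2.** *Let $P$ be generic and $\ell$-dense.*

1. *If $P$ has no pivot, then $\pi:|K(P)|\to M$ is a homeomorphism.*
2. *If $P$ has no 2-chain and every ball $B(x,\ell(x))$ contains at least two sites, then $\pi$ is a homotopy equivalence.*

In the next three lemmas, $Q$ is a generic $\ell$-dense set without pivots, and $\sigma(x)=\sigma_Q(x)$. Put $m=\min_{p\in Q}f_p$.

**Lemma 3.** *Suppose one of the chosen charts contains $x,x',\sigma(x)$ and $\sigma(x')$. If $y,y'$ are probability vectors on $\sigma(x),\sigma(x')$ respectively, then*
$$Ar^2\|y-y'\|\le C|\bar y-\bar y'|.$$

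*Proof.* Let $\lambda=y-y'\neq0$ and $\delta=|\bar\lambda|+r^2\|\lambda\|$. For large $A$, it suffices to prove $Ar^2\|\lambda\|\le C\delta$.

Since $\sum\lambda_p=0$, (1) gives $|\nabla f_\lambda|\le C\delta$. Put $u_p=f_p(x)-m(x)$, $u_p'=f_p(x')-m(x')$ and $s=|x-x'|$. Both $u_p$ and $u'_p$ are nonnegative. If $u_p>0$ then $\lambda_p\le0$, and if $u'_p>0$ then $\lambda_p\ge0$. Hence $f_\lambda(x)=-\sum|\lambda_p|u_p$ and $f_\lambda(x')=\sum|\lambda_p|u'_p$, so
$$\sum|\lambda_p|(u_p+u_p')\le C\delta s.\tag6$$
In particular $|f_\lambda(x)|\le C\delta$, and (1) gives $|\sum\lambda_p|p|^2|\le C\delta$. Thus the vectors $v_p=\lambda_p\hat p$ satisfy $|\sum v_p|\le C\delta$. If $s=0$, (5) finishes the proof.

If $s>0$, define linear functionals on $\mathbb R^{d+2}$ by the identities
$$\varphi_1(\hat p)=|x-p|^2-m(x),\qquad \varphi_2(\hat p)=\frac{|x'-p|^2-|x-p|^2-m(x')+m(x)}{s}.$$
Their coefficients are bounded. The last coefficient of $\varphi_1$ is 1. The last coefficient of $\varphi_2$ is 0, and its middle block has norm 2. So every vector $v$ lies within $C(|\varphi_1(v)|+|\varphi_2(v)|)$ of the $d$-dimensional space $V=\ker\varphi_1\cap\ker\varphi_2$.

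By (1), $\varphi_1(\hat p)=u_p+O(r^2)$ and $\varphi_2(\hat p)=(u'_p-u_p)/s+O(r^2)$. By (6), each $v_p$ is therefore within $C\delta$ of its orthogonal projection $\tilde v_p\in V$.

Choose $a$ with $|\lambda_a|=\|\lambda\|$. Among the $\tilde v_p$ with $p\ne a$, choose a basis of their span of maximal volume, indexed by $T$. Then $|T|\le d$. By Cramer's rule, each $\tilde v_p$ with $p\ne a$ has coefficients of modulus at most 1 in this basis. Consequently
$$v_a=-\sum_{p\ne a}v_p+O(\delta)=\sum_{p\in T}c_pv_p+O(\delta)$$
with bounded $c_p$. So $\hat a$ is within $C\delta/\|\lambda\|$ of the span of $\{\hat p:p\in T\}$. As $a$ is not a pivot, $Ar^2\le C\delta/\|\lambda\|$. ∎

*Proof of Theorem 2(1).* Suppose $\pi(y)=\pi(y')=\xi$. By (3), Lemma 3 applies in $U_\xi$. For $\lambda=y-y'$ we have $\nabla f_\lambda(\xi)=0$, so $|\bar\lambda|\le Cr^2\|\lambda\|$. For large $A$, Lemma 3 forces $\lambda=0$. By (4), $\pi$ is a continuous bijection of compact Hausdorff spaces. ∎

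**Lemma 4.** *For every nonempty $\tau\in K(Q)$, the Voronoi face $F_\tau=\{x:\tau\subset\sigma(x)\}$ is connected.*

*Proof.* Fix $q\in\tau$ and work in $U_q$. Let $x$ be a local minimizer of $f_q$ on $F_\tau$. The constraints defining $F_\tau$ are $f_p=f_q$ for $p\in\tau$, and $f_p\ge f_q$ otherwise. The Fritz John multiplier rule gives $\mu\ne0$, supported on $\sigma(x)$, with
$$\nabla f_\mu(x)=0,\qquad \mu_*:=\sum\mu_p\ge0,\qquad \mu_p\le0\ \text{ for }p\notin\tau.$$
Also $f_\mu(x)=\mu_*m(x)$. By (1), the gradient equation bounds $\bar\mu$, and then this identity bounds $\sum\mu_p|p|^2$. Together they give
$$\Big|\sum\mu_p\hat p\Big|\le C(\mu_*+r^2\|\mu\|).$$
By (5), $\mu_*\ge(A/C-1)r^2\|\mu\|$. For large $A$, the Hessian $2\mu_*I+O(r^2\|\mu\|)$ of $f_\mu$ is therefore positive definite. So for every other $x'\in F_\tau$,
$$\mu_*f_q(x')\ge f_\mu(x')>f_\mu(x)=\mu_*f_q(x).$$
Thus there is only one local minimizer. A disconnected compact set would carry at least two. ∎

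For $a\in M\setminus Q$, define
$$V_a=\{x:\operatorname{dist}(x,a)\le\operatorname{dist}(x,Q)\},\qquad I_a=\{\tau\in K(Q):F_\tau\cap V_a\ne\emptyset\}.$$
The next lemma makes no nondegeneracy assumption on $a$.

**Lemma 5.** *The subcomplex $I_a$ is contractible.*

*Proof.* It is nonempty because $a\in V_a$. Work in $U_a$. Since $\pi:|K(Q)|\to M$ is a homeomorphism, we can define
$$H(y,t)=\pi^{-1}\big((1-t)\pi(y)+ta\big),\qquad y\in|I_a|,\ 0\le t\le 1.$$
This contracts $|I_a|$ inside $|K(Q)|$. The sets $V_a$ and $\pi(|I_a|)$ and the vertices of $I_a$ lie in $B(a,4\ell(a))$. By (3), all points used below lie in $B(a,10\ell(a))\subset U_a$.

We claim that $H(y,t)$ is within $C/A$ of $|I_a|$ in the norm $\|\cdot\|$. This is clear for $t=0$. For $t>0$, choose $x\in V_a$ with $y$ supported on $\sigma(x)$, and let $x'$ minimize over $M$ the function
$$\Phi=(1-t)(f_y-m)+t(f_a-m).$$
We have $\Phi(x')\le\Phi(x)\le0$, and $f_y\ge m$ everywhere. Hence $x'\in V_a$.

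Near $x'$, the function $\Phi$ is the maximum of the smooth functions $(1-t)f_y+tf_a-f_p$ with $p\in\sigma(x')$. Some convex combination of their gradients therefore vanishes at $x'$. Its coefficients form a point $y'\in|I_a|$ with
$$\nabla f_{y'}(x')=(1-t)\nabla f_y(x')+t\nabla f_a(x').$$
By (1) and (2), both $\bar y'$ and $\overline{H(y,t)}$ equal $(1-t)\bar y+ta+O(r^2)$. Lemma 3 gives $\|H(y,t)-y'\|\le C/A$, proving the claim.

Take $A$ so large that $C/A\le\eta:=1/(2d+2)$. Define $J:|K(Q)|\to|K(Q)|$ by replacing each coordinate $y_p$ with $\max(y_p-\eta,0)$ and renormalizing. This is well defined and continuous, since some coordinate is at least $1/(d+1)$.

The support of $J(H(y,t))$ is contained in that of $y'$. So $J\circ H$ is a homotopy *within* $|I_a|$ from $J$ to a constant map. Finally, $J$ maps each simplex into itself, so its restriction to $|I_a|$ is homotopic to the identity. ∎

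*Proof of Theorem 2(2).* Let $S$ be a maximal set of pivots no two of which are near, and put $Q=P\setminus S$. Each ball $B(x,\ell(x))$ loses at most one site, so $Q$ is $\ell$-dense. A pivot $a'$ of $Q$ would be near some $a\in S$, and $(a,a')$ would be a 2-chain. So $Q$ has no pivots.

The sets $V_a$, $a\in S$, are pairwise disjoint, and so are the complexes $I_a$, because $V_a$ and the vertices of $I_a$ lie in $B(a,2.1\ell(a))$. Form
$$\widehat K=K(Q)\cup\bigcup_{a\in S}a*I_a,$$
where $*$ denotes the cone. By Lemma 5, $\widehat K$ deformation retracts to $K(Q)$.

Every simplex of $K(P)$ lies in $\widehat K$. Every simplex of $K(Q)$ outside all the $I_a$ lies in $K(P)$. Thus also $\widehat K=K(P)\cup\bigcup a*I_a$.

Let $\tau\in I_a\cap K(P)$. The face $F_\tau$ of the Voronoi diagram of $Q$ contains a point where $f_a\le m$ and a point where $f_a\ge m$. By Lemma 4, it contains a point where $f_a=m$. That point lies in no other $V_{a'}$, so $\tau\cup\{a\}\in K(P)$.

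Hence $K(P)\cap(a*I_a)$ is a cone with apex $a$, and $\widehat K$ deformation retracts to $K(P)$ as well. The map $\pi$ is defined on $|\widehat K|$ and is a homeomorphism on $|K(Q)|$. Its restriction to $|K(P)|$ is therefore a homotopy equivalence. ∎

## 4. Chains are rare

From now on $A$ and $r_0$ are fixed.

**Lemma 6.** *If $V\subset\mathbb R^{d+2}$ is a subspace of dimension at most $d$, then the set $\{|x|\le10:\operatorname{dist}(\hat x,V)\le\theta\}$ has volume at most $C\theta^2$.*

*Proof.* Assume that $\theta$ is small and the set is nonempty. Choose orthonormal $u,v\in V^\perp$ such that the last coordinate of $u$ is zero. On our set, $|\langle u,\hat x\rangle|\le\theta$ and $|\langle v,\hat x\rangle|\le\theta$.

The first function is affine, and nonemptiness bounds its gradient below. So the set lies within $C\theta$ of the hyperplane $\langle u,\hat x\rangle=0$. On that hyperplane, the second function has the form
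$$q(x')=c_0+\langle c_1,x'\rangle+c_2|x'|^2,\qquad x'\in\mathbb R^{d-1}.$$
Only multiples of $u$ restrict to zero. By compactness, the coefficient vector of $q$ has norm at least $c$. It remains to show that $\{|x'|\le10:|q(x')|\le C\theta\}$ has volume $O(\theta)$.

Nonemptiness gives $|c_1|+|c_2|\ge c$. If $|c_1|\ge40|c_2|$, the derivative of $q$ in the direction of $c_1$ is bounded below, which suffices. Otherwise $|c_2|\ge c$, and $|x'+c_1/(2c_2)|^2$ is confined to a subinterval of $[0,900]$ of length $O(\theta)$. This shell has volume $O(\theta)$ because $d-1\ge2$. ∎

Let $P$ be the Poisson sample. Put $\varepsilon=n^{-1/d}$ and $r_*=\varepsilon\log n$. For each $r=2^j\varepsilon<4r_*$ with $j\ge1$, fix a maximal $r$-separated set of centres, with frames. In this section we use only the resulting deterministic family of charts.

Let $\rho(x)$ be the distance from $x$ to its $(d+1)$-th nearest site. Covering $M$ by small balls shows that the event $\mathcal E=\{\max\rho\le r_*\}$ fails with probability at most $Ce^{-c(\log n)^d}$. On $\mathcal E$, define
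$$\ell(x)=\max\Big(\varepsilon,\ \max_{x'}\big(\rho(x')-\tfrac1{100}\operatorname{dist}(x,x')\big)\Big),$$
and choose the charts $U_x$ from our family. This is a scale function, and every $B(x,\ell(x))$ contains at least $d+1$ sites.

Call $(z,r)$ *active* if $r=2\varepsilon$, or if some open ball of radius $s\in[r/4,r_*]$, centred within $104s$ of $z$, contains at most $d$ sites. On $\mathcal E$, every $U_x$ is active: if $\ell(x)>\varepsilon$, take $s=\rho(x')$ for a maximizing $x'$. Deleting sites preserves activity.

For $s$ in a dyadic range $[s_0,2s_0]$, such a ball contains one of $O(1)$ fixed balls of radius $s_0/2$. Summing Poisson tails over these ranges gives
$$\Pr\big((z,r)\text{ is active}\big)\le Ce^{-cnr^d}.\tag7$$

The *neighbours* of $U=(z,r)$ are the $O(1)$ charts $(z',r')$ with $r/8\le r'\le8r$ and $\operatorname{dist}(z,z')\le100r$. They lie in $B(z,200r)$. Let $\nu(U)$ be the number of sites in this ball.

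Set $N_k(U)=0$ if $U$ is not active. Otherwise, let $N_k(U)$ count the sequences of distinct sites $a_1,\dots,a_k$ in which each $a_i$ is a pivot of $P\setminus\{a_1,\dots,a_{i-1}\}$ in some neighbour of $U$.

If $a\in U_x=(z,r)$, the Lipschitz bound gives $r/8<\ell(a)<2r/3$. The values of $\ell$ at near points differ by a factor of at most $20/19$. It follows that, on $\mathcal E$, every $k$-chain is counted by $N_k(U)$, where $U$ is a chosen chart in which $a_1$ is a pivot.

**Lemma 7.** *For $1\le k\le d$ and $U=(z,r)$,*
$$\mathbb E\big[N_k(U)\,\nu(U)^{d+1}\big]\le C\varepsilon^{4k}e^{-cnr^d}.$$

*Proof.* The multivariate Mecke formula [9] states that
$$\mathbb E\sum_{a_1,\dots,a_k\in P\text{ distinct}}F(a,P)=n^k\int\mathbb E\,F(a,P\cup\{a_1,\dots,a_k\})\,da.$$
If $U$ is active for the enlarged set, it is active for $P$. Given $P$ and $a_{i+1},\dots,a_k$, Lemma 6 confines $a_i$ to a subset of $M$ of volume at most $C(\nu(U)+k)^dr^{d+4}$. Integrating in the order $a_1,\dots,a_k$ bounds the expectation by
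$$C(nr^{d+4})^k\;\mathbb E\big[\mathbf 1_{U\text{ active}}\,(\nu(U)+k)^{dk+d+1}\big].$$
Here $\nu(U)$ is Poisson with mean $O(nr^d)$. Apply Cauchy–Schwarz and (7). The exponential absorbs all powers of $nr^d=(r/\varepsilon)^d$. ∎

Summing over the charts centred in a ball of radius $r_*$ gives at most $Cnr_*^d\varepsilon^{4k}$. Summing over all charts gives
$$\mathbb E\sum_UN_k(U)\,\nu(U)^{d+1}\le Cn^{1-4k/d}.\tag8$$

**The lower probability bounds in Theorem B.** Let $k\in\{1,2\}$. For each $w$ in a maximal $r_*$-separated set, let $\mathcal B_w$ be the event that $\rho>r_*$ somewhere in $B(w,r_*)$, or that $N_k(U)>0$ for some chart centred in that ball. Then
$$\Pr(\mathcal B_w)\le p:=Cnr_*^d\varepsilon^{4k},\qquad p\to0.$$
The event depends only on $P\cap B(w,1000r_*)$. So these events have a dependency graph of bounded degree $\Delta$.

The Lovász local lemma [2] says that if each of $h$ such events has probability at most $x(1-x)^\Delta$, then none occurs with probability at least $(1-x)^h$. With $x=2p$, this probability is at least
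$$(1-2p)^{Cr_*^{-d}}\ge\exp(-Cn^{1-4k/d}).$$
If no $\mathcal B_w$ occurs, then $\mathcal E$ holds and there is no $k$-chain. Since $P$ is almost surely generic, Theorem 2 applies. ∎

**The upper bound on $\beta(K_n)$.** By (8) with $k=d$, with probability tending to 1 the event $\mathcal E$ holds and there is no $d$-chain. Keep $\ell$ and its charts fixed. Repeatedly delete the first site of a 2-chain of the current set, until a set $P'$ without 2-chains remains.

Any $d$ deleted sites in one ball $B(x,\ell(x))$ would form a $d$-chain of $P$, in their order of deletion. So each such ball retains at least two sites, and $K(P')\simeq M$ by Theorem 2.

If $\sigma_P(x)\ne\sigma_{P'}(x)$, then $\sigma_P(x)$ contains a deleted site $a$, and both sets lie in $B(a,3\ell(a))$. Each deleted site begins a 2-chain of $P$. So $K(P)$ and $K(P')$ differ in at most $\sum_UN_2(U)\nu(U)^{d+1}$ simplices. Adding or removing one simplex changes $\beta$ by one. Now (8) and Markov's inequality finish the proof. ∎

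## 5. Obstructions on every anisotropic manifold

**Lemma 8.** *Let $M$ be anisotropic and $k\in\{1,2\}$. There is a nonempty open set $O\subset M$, with frames, such that for small $\varepsilon$ every chart $U=(z,\varepsilon)$ with $z\in O$ carries a set of tuples, called $k$-gadgets, of coordinate measure at least $c\varepsilon^{4k}$, with the following properties.*

1. *A 1-gadget $\Gamma$ has $d+3$ points. If $P\cap U=\Gamma$, then some $(d-1)$-simplex of $K(P)$ lies in three $d$-simplices.*
2. *A 2-gadget $\Gamma$ has $d+2$ points in $\{|x|<1.01\}$, at mutual coordinate distances greater than $1.15$. Suppose $P\cap\{|x|<1.05\}=\Gamma$. Then every $(d+1)$-subset of $\Gamma$ is in $K(P)$. Moreover, for each nonempty $\tau\subseteq\Gamma$, some point of $M$ is strictly closer to all of $\tau$ than to all other sites. These conclusions persist under small perturbations of $P$.*

*Proof.* **Step 1: base points.** Choose $z_0$ and $e$ such that $w=\Lambda_{z_0}(e,\cdot)$ is not constant on the unit sphere $\Sigma$ of $e^\perp$. Since $w$ is even, it is not affine on $\Sigma$. Choose $b_1,\dots,b_{d+k}\in\Sigma$ such that:

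- their mutual distances exceed $1.15$;
- any $d$ of them are affinely independent;
- $w$ agrees with no affine function on any $d+1$ of them.

For the first condition, use vertices of a regular pentagon if $d=3$, and of a cross-polytope if $d\ge4$. The other two conditions ask that certain determinants be nonzero. These are analytic functions, not identically zero, on the connected manifold $\Sigma^{d+k}$, so a small perturbation achieves them.

**Step 2: limit equations.** Work in the chart $(z_0,\varepsilon)$. Put
$$p_i=b_i+\varepsilon^2(\alpha_ib_i+\gamma_ie),$$
where $\alpha_i=\gamma_i=0$ for $i\le d$. Consider test points $x=te+\varepsilon^2\xi$ with $\xi\in e^\perp$. By (1), uniformly for bounded $(t,\xi)$,
$$f_{p_i}(x)=1+t^2+\varepsilon^2\big(G_{z_0}(te)+h_i(t)-2\langle\xi,b_i\rangle\big)+O(\varepsilon^3),$$
$$h_i(t)=2\alpha_i+G_{z_0}(b_i)-2\gamma_it+w(b_i)t^2.$$
So the normalized differences $\varepsilon^{-2}(f_{p_i}-f_{p_j})$ converge to the differences of the *heights* $h_i(t)-2\langle\xi,b_i\rangle$.

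For $k=1$, add two more points $q_\pm=\pm2e$. For them we use the unnormalized differences $f_{q_\pm}-f_{p_i}$, which converge to $3\mp4t$.

A *certificate* for a set of $d+1$ of our points is a nondegenerate zero $(t,\xi)$ of its $d$ limiting differences, at which the limiting differences for all our remaining points are positive. All differences are taken relative to one fixed $p_i$ in the set.

**Step 3: certificates.** Let $Y$ be the quotient of $\mathbb R^{d+k}$ by the vectors $(\varphi(b_i))_i$ with $\varphi$ affine. Let $g_i$ be the class of the $i$-th unit vector, and $\omega$ the class of $(w(b_i))_i$. By Step 1, $\dim Y=k$, and $\omega$ and all the $g_i$ are nonzero. If $k=2$, no $g_i$ is parallel to $\omega$.

The $g_i$ with $i>d$ form a basis of $Y$. So by choosing the $\alpha_i$ and $\gamma_i$, we can prescribe the constant and linear terms of the class $[h(t)]$. Its quadratic term is $t^2\omega$.

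Fix $t$ and a nonempty index set $\tau$. There is $\xi$ making the heights minimal exactly on $\tau$ if and only if
$$[h(t)]=\sum_{j\notin\tau}c_jg_j\quad\text{with all }c_j>0.\tag9$$
When $|\tau|=d+1$, the $b_i$ with $i\in\tau$ affinely span $e^\perp$. The corresponding zero is then nondegenerate exactly when $[h'(t)]\notin\operatorname{span}\{g_j:j\notin\tau\}$.

*For $k=1$,* arrange that $[h(t)]=(t^2-\frac14)\omega$. At $t=\frac12$ we obtain a certificate for $\{p_1,\dots,p_{d+1}\}$. Since $\sum g_i=0$, some $g_j$ is a positive multiple of $\omega$. Let $\tau=\{p_i:i\ne j\}$. By (9), at $t=\pm\frac34$ we obtain certificates for $\tau\cup\{q_\pm\}$. They are nondegenerate because $3\mp4t=0$ determines $t$, and the remaining equations form an invertible linear system in $\xi$. These three simplices all contain $\tau$.

*For $k=2$,* choose $u$ independent of $\omega$, and arrange that
$$[h(t)]=\delta t\,u+(t^2-\delta^2)\,\omega,\qquad\delta>0.$$
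Write $g_j=g'u+g''\omega$, where $g'\ne0$. The parabola meets the line $\mathbb Rg_j$ when $g'(t^2-\delta^2)=g''\delta t$. This equation has two simple roots of opposite signs, both $O(\delta)$. At the root with $g't>0$, the parabola crosses the positive ray through $g_j$ transversally. By (9), this certifies the set $\{p_i:i\ne j\}$, for every $j$. Fix $\delta$ so small that all these certificates have $|t|<0.01$.

**Step 4: persistence and measure.** Let $z$ vary near $z_0$, with a continuous frame, and let $p_1,\dots,p_d$ vary freely near $b_1,\dots,b_d$. These points determine a $(d-2)$-sphere $\Sigma'$, with centre $o$ and unit axis $e'$ near $e$. For $i>d$, put
$$p_i=b_i'+\varepsilon^2\big(\alpha_i(b_i'-o)+\gamma_ie'\big),$$
with $b_i'\in\Sigma'$ near $b_i$, and with $\alpha_i,\gamma_i$ near the values chosen above. Let $q_\pm$ vary near $\pm2e$. Use the test points $x=o+te'+\varepsilon^2\xi$.

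The point $o+te'$ is equidistant from all of $\Sigma'$, so the terms of order one in $f_{p_i}-f_{p_j}$ still cancel. By (1), each difference from Step 2 equals a continuous function of $(t,\xi)$ and the parameters, plus a uniform $O(\varepsilon)$.

Around each certificate, choose a small closed ball on which the limiting difference map is a diffeomorphism and the inequalities are strict. For parameters in a small neighbourhood *independent of $\varepsilon$*, and for small $\varepsilon$, the actual difference map has degree $\pm1$ about 0 on that ball, and the inequalities still hold. So it attains 0 and all nearby values. This remains true after a small perturbation of the sites.

Sites outside $\Gamma$ do not interfere. For $k=1$ they are outside $U$, whereas the test points have $|x|<1$ and lie within 2 of the certified vertices. For $k=2$ the test points have $|x|<0.02$ and lie within $1.02$ of the certified vertices, whereas other sites are at least $1.03$ away.

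Attaining 0 gives the required simplices. Attaining all nearby values realizes every strict ordering of the distances to the vertices of each such simplex. This proves the assertion about proper subsets $\tau$ in (2). For $\tau=\Gamma$, use the origin.

Finally, $p_1,\dots,p_d$ and $q_\pm$ range over fixed open sets. Given these, each of the $k$ remaining points ranges over a piece of a tube about $\Sigma'$ whose two normal widths are of order $\varepsilon^2$. The total measure is at least $c\varepsilon^{4k}$. ∎

Suppose that $P$ is generic and $(r_0/4)$-dense, and that $K(P)$ contains the boundaries of $h$ gadgets with $k=2$, lying in disjoint charts. These are disjoint $d$-cycles in a complex of dimension $d$, so they are independent in homology. The map $\pi$ sends each into a small ball, and so kills its class. By (4),
$$\beta_d(K(P))\ge h+1.\tag{10}$$
Since $\beta_d(M)=1$, a single 2-gadget rules out homotopy equivalence.

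**End of the proof of Theorem B.** Take $\varepsilon=n^{-1/d}$, and choose at least $cn$ disjoint charts $(z,\varepsilon)$ with $z\in O$. Each has volume $O(1/n)$. By Lemma 8, the sites in each chart form exactly a $k$-gadget with probability at least $c\varepsilon^{4k}$. These events are independent. So no gadget occurs with probability at most $\exp(-cn^{1-4k/d})$.

A 1-gadget prevents $K_n$ from being a $d$-manifold. A 2-gadget prevents homotopy equivalence, by (10), unless $P$ fails to be $(r_0/4)$-dense. That event has probability at most $Ce^{-cn}$, which is absorbed by decreasing $c$.

For $d\ge9$, Chernoff's bound gives at least $cn^{1-8/d}$ gadgets with $k=2$, with probability tending to 1. Then (10) gives the lower bound on $\beta_d$. ∎

**Proof of Theorem A.** Put $\varepsilon=s/1.1$. Choose at least $cs^{-d}$ disjoint charts $(z,\varepsilon)$ with $z\in O$, and place a 2-gadget in each. All mutual distances exceed $s$.

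In each chart, keep adding points of the coordinate sphere $\{|x|=1.05\}$ at distance greater than $s$ from all points chosen so far, until this is impossible. Every point $x$ of that sphere is then within $s$ of a chosen point $p$ with $|p|\le1.05$. The origin is also within $s$ of $p$. Since $f_p$ is convex, so is the whole segment from the origin to $x$. Thus all of $\{|x|\le1.05\}$ is within $s$ of the chosen points.

Now continue the same greedy procedure on all of $M$. It adds no points to these balls. The result has covering radius at most $s$ and separation greater than $s$, and it satisfies the hypothesis of Lemma 8(2) in every chart.

Choose $s'\in(s,2s)$ smaller than the separation. A sufficiently small generic perturbation $L$ is an $s'$-net for which the conclusions of Lemma 8(2) hold, and so is every sample close enough to $L$. By (10), $\beta_d\ge cs^{-d}$ for all these samples.

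Recall that a simplex belongs to the witness complex if each of its faces $\tau$ has a witness, that is, a point at least as close to all of $\tau$ as to all other sites. By Lemma 8(2), every nonempty subset of a gadget is witnessed by a nonempty open subset of $M$. For every sufficiently dense witness set, the witness complex therefore contains the full $(d+1)$-simplex on that gadget. This simplex is not in $K(L)$, because $\dim K(L)\le d$. ∎
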